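\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{On the Completeness of Nonparametric Models\\ with Nonlinear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1977 Hoeffding found all symmetric unbiased estimators of zero in a nonparametric model subject to finitely many linear constraints, and determined when such a model is boundedly complete. We address both problems for constraints $\theta_1(P)=c_1,\ldots,\theta_m(P)=c_m$ on estimable functionals of arbitrary degree, within a convex family of distributions. For all $c$ outside a closed nowhere dense set, finitely many kernels generate the symmetric unbiased estimators of zero at every sample size. For such $c$ the model is boundedly complete at every sample size if and only if the $\theta_j$ are algebraically independent over the functionals with bounded kernels. When they are not, bounded completeness fails once the sample size reaches the product of their degrees, and this bound is attained. Exceptional values of $c$ do occur. For a single constraint we give an explicit formula under a sign-change condition, find the smallest sample sizes that admit similar and unbiased tests, and characterize the uniformly minimum variance unbiased estimators. Examples include models with a given variance, Gini index or Kendall's tau.
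\end{abstract}

\section{Introduction}

A basic question about a statistical model is which statistics have expectation zero under all of its distributions. The answer describes all unbiased estimators of a parameter once one is known, decides which have uniformly minimum variance, and determines the similar tests \cite{LS}. In unrestricted nonparametric models there are no non-trivial symmetric statistics of this kind, because the order statistic is complete \cite{Halmos,Fraser,BBB}. A review is given in \cite{Mattner}.

Completeness is lost when the distribution is constrained. Hoeffding \cite{H1} considered sufficiently rich families satisfying $\int u_j\,dP=c_j$, $j=1,\ldots,m$, and proved two theorems.
\begin{enumerate}
\item[(I)] Every symmetric unbiased estimator of zero has the form
\[
\sum_{j=1}^m\sum_{i=1}^n\{u_j(x_i)-c_j\}\,h_j(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n).
\]
\item[(II)] If every non-trivial linear combination of the $u_j$ is unbounded, no non-trivial symmetric unbiased estimator of zero is bounded.
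\end{enumerate}
These constraints are linear in $P$. Many constraints of interest, such as a given variance, Gini index or rank correlation, instead fix the expectation of a kernel with several arguments. The model is then usually not convex.

This article establishes the counterparts of (I) and (II) for such constraints. For one constraint whose irreducible factors are distinct and change sign, both statements carry over directly (Theorem \ref{thm:single}). For several constraints both direct analogues are false. Statement (I) becomes true for generic $c$ after finitely many kernels are added, and the same kernels serve at every sample size (Theorems \ref{thm:several} and \ref{thm:generic}). In (II), linear independence modulo bounded functions must be replaced by algebraic independence over the functionals with bounded kernels (Theorem \ref{thm:bounded}). In the linear case bounded completeness is decided by a single observation. With $m$ quadratic constraints it can hold for all $n<2^m$ and fail at $n=2^m$.

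The closest earlier work consists of the extensions of \cite{H1} by Hoeffding \cite{H2}, Fisher \cite{Fisher} and R\"uschendorf \cite{Rusch}. Related representations have recently been obtained for unbiased estimators in linear models \cite{LW} and for e-variables \cite{Clerico,LRR}. The general theorems in this literature concern constraints that are linear in the distribution, and we know of no general version of (I) or (II) beyond that case. Some nonlinear cases are accessible by known methods. A constraint on finitely many moments contains linear submodels, from which bounded completeness may be inherited. Polynomial constraints on an exponential family are the subject of Linnik's theory \cite{Linnik}. On a finite sample space, (I) is a question about the real Nullstellensatz \cite{BCR}, and McCormack \cite{McC} uses vanishing ideals to study unbiased tests there. These approaches do not cover a kernel of infinite rank, such as $|x_1-x_2|$.

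Our proofs have two main steps. The first shows that the estimable functionals form a polynomial ring in which those with bounded kernels are generated by a subset of the variables. It adapts the derivation argument that Erman, Sam and Snowden \cite{ESS} used in their proofs of Stillman's conjecture; see also \cite{Snowden} for a relative result of this type. The second is a local Nullstellensatz, which transfers the vanishing of a functional from the constrained model to a finite-dimensional real variety.

Section \ref{sec:background} gives the definitions, and Section \ref{sec:coordinates} constructs the polynomial coordinates. Unbiased estimators of zero are described in Section \ref{sec:zero}. Section \ref{sec:bounded} treats bounded completeness and tests, and Section \ref{sec:umvu} treats minimum variance estimation. All proofs are in the supplementary material that follows the references.

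\subsection{Notation}
Observations are independent and identically distributed on a measurable space $\X$, and $n$ is the sample size. The ambient model $\Pm$ is a non-empty convex family of distributions. A \textit{kernel of order $n$} is a symmetric measurable $g:\X^n\to\R$ that is $P^n$-integrable for all $P\in\Pm$, and $\hat g(P)=\int g\,dP^n$. Kernels of order zero are constants. For kernels $u$ and $h$ of orders $s$ and $n-s$ put
\[
(u\circ h)(x_1,\ldots,x_n)=\binom ns^{-1}\sum_{|S|=s}u(x_S)\,h(x_{S^c}),
\]
where $S$ runs over subsets of $\{1,\ldots,n\}$. This kernel has expectation $\hat u\hat h$. A \textit{polytope} is the convex hull of finitely many members of $\Pm$. For signed measures $v=(v_1,\ldots,v_m)$ and $\lambda\in\R^m$ we write $\lambda v=\sum_i\lambda_iv_i$. Angle brackets denote generated ideals.

\section{Background on Completeness}
\label{sec:background}

\begin{definition}[Estimable functionals]
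A function $f:\Pm\to\R$ is estimable if $f=\hat g$ for a kernel $g$. Its degree is the least order of such a kernel. The estimable functionals form a ring $\E$, and those having a bounded kernel form a subring $\B$.
\end{definition}

These notions are studied in \cite{Halmos,BL}. Throughout, $\theta=(\theta_1,\ldots,\theta_m)$ is a list of non-constant estimable functionals with degrees $s_1,\ldots,s_m$. The constrained model and its vanishing ideal are
\[
\Pc=\{P\in\Pm:\theta(P)=c\},\qquad I(\Pc)=\{f\in\E: f=0\text{ on }\Pc\}.
\]
An \textit{unbiased estimator of zero} for a model is a statistic with expectation zero under each of its members. The model is \textit{complete at $n$} if every symmetric unbiased estimator of zero based on $n$ observations vanishes almost surely under each member. It is \textit{boundedly complete at $n$} if this is true of the bounded ones.

We assume that $\Pm$ itself is complete at every $n$. This holds if $\Pm$ contains all finitely supported distributions, and for the usual nonparametric families of densities \cite{Halmos,Fraser,BBB}. The assumption serves only to turn identities between expectations into almost sure identities between kernels.

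\begin{definition}[Regularity]
A distribution $P\in\Pm$ is a \textit{regular point} if there are signed measures $v_1,\ldots,v_m$ such that $P+\lambda v\in\Pm$ for all small $\lambda\in\R^m$, and $\lambda\mapsto\theta(P+\lambda v)$ has a non-singular Jacobian at zero. The model $\Pc$ is \textit{regular} if it contains a regular point, and every $f\in\E$ that vanishes at its regular points vanishes on all of $\Pc$.
\end{definition}

Regularity will be verified under a sign-change condition in Theorem \ref{thm:single}, and for generic $c$ in Theorem \ref{thm:generic}. One regular point is enough to settle questions of integrability.

\begin{lemma}
\label{lem:dominate}
Suppose that $\Pc$ contains a regular point. For every $Q\in\Pm$ there are $P'\in\Pc$ and $\eta>0$ with $P'\ge\eta Q$. Hence $\Pc$ and $\Pm$ have the same integrable statistics and the same null sets at every sample size.
\end{lemma}

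In this situation the symmetric unbiased estimators of zero for $\Pc$ are exactly the kernels $g$ with $\hat g\in I(\Pc)$.

\section{Coordinates for Estimable Functionals}
\label{sec:coordinates}

On a finite sample space, $\E$ is a ring of polynomials in the cell probabilities. In general there are functionals, such as $E|X_1-X_2|$, that are not polynomials in finitely many expectations of the form $\int h\,dP$. They can be accommodated by admitting variables of higher degree.

\begin{theorem}
\label{thm:coordinates}
There are sets $T_B\subseteq T\subset\E$ with $T$ algebraically independent over $\R$ and
\[
\E=\R[T],\qquad \B=\R[T_B].
\]
If each member of $T$ is weighted by its degree, the degree of any non-zero $f\in\E$ is its weighted degree as a polynomial. Every $f\in\B$ of degree at most $n$ has a bounded kernel of order $n$.
\end{theorem}

We call the members of $T$ \textit{coordinates}. There may be uncountably many, but each functional involves finitely many. In particular $\E$ has unique factorization, and
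\begin{equation}
\label{eqn:F}
\theta=F(t)
\end{equation}
for a finite list of coordinates $t=(t_1,\ldots,t_r)$ and a polynomial map $F:\R^r\to\R^m$. The next lemma shows that the coordinates can be varied independently within the model.

\begin{lemma}
\label{lem:rank}
If $f_1,\ldots,f_k\in\E$ are algebraically independent, there is a polytope on which the polynomial map $(f_1,\ldots,f_k)$ has generic rank $k$. The same holds on every larger polytope.
\end{lemma}

\section{Unbiased Estimators of Zero}
\label{sec:zero}

For a regular point $P\in\Pc$ define
\[
\fp_P=\{f\in\E: hf\in\langle\theta_1-c_1,\ldots,\theta_m-c_m\rangle\text{ for some }h\in\E\text{ with }h(P)\ne0\}.
\]

\begin{lemma}[Local Nullstellensatz]
\label{lem:local}
Let $P\in\Pc$ be a regular point, and write $\theta=F(t)$ as in \eqref{eqn:F}.
\begin{enumerate}
\item[(a)] The polynomials that vanish on a neighbourhood of $t(P)$ in $F^{-1}(c)$ form a prime ideal $\fq_P\subset\R[t]$ that is minimal over $\langle F-c\rangle$. Moreover, $\fp_P=\fq_P\E$.
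\item[(b)] Every $f\in\E$ that vanishes at all regular points of $\Pc$ belongs to $\fp_P$.
\end{enumerate}
\end{lemma}

Part (b) requires an argument because $f$ may involve any coordinates at all, and regularity of $\theta$ says nothing directly about their rank along $\Pc$. The proof projects nearby members of $\Pm$ onto $\Pc$ and expresses that projection in coordinates.

\subsection{A Single Constraint}

\begin{theorem}
\label{thm:single}
Let $m=1$, and let $\theta$ have degree $s$ and kernel $u$ of order $s$. Suppose that $\theta-c$ has no repeated irreducible factor, and that each irreducible factor takes both signs on $\Pm$. Then $\Pc$ is regular and $I(\Pc)=\langle\theta-c\rangle$. Consequently:
\begin{enumerate}
\item[(a)] $\Pc$ is complete at $n$ if and only if $n<s$.
\item[(b)] For $n\ge s$, the symmetric unbiased estimators of zero are, up to null sets, the statistics $(u-c)\circ h$ with $h$ a kernel of order $n-s$.
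\item[(c)] $\Pc$ is boundedly complete at every $n$ if and only if $\theta\notin\B$.
\end{enumerate}
\end{theorem}

This is an infinite-dimensional form of the sign-changing criterion for real hypersurfaces \cite[Ch.~4]{BCR}. Repetitions, and factors without zeros on $\Pm$, can be deleted without altering the model. The only case left uncovered is therefore that of a factor which attains zero as its maximum or minimum on $\Pm$.

\begin{example}
\label{ex:three}
Suppose that $\Pm$ contains the finitely supported distributions. A product of two functionals of degree at most one has an order-two kernel of rank at most two. Hence $\theta-c$ is irreducible of degree two whenever some matrix $[u(x_i,x_j)-c]$ has rank at least three. Theorem \ref{thm:single} thus applies to the following models.
\begin{enumerate}
\item \textit{Variance $c>0$}, among distributions on $\R$ with finite second moment. The kernel $(x_1-x_2)^2/2-c$ has rank three.
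\item \textit{Gini index $\gamma\in(0,1)$}, among distributions on $(0,\infty)$ with finite mean. The constraint is that $|x_1-x_2|-\gamma(x_1+x_2)$ has expectation zero. This kernel has infinite rank. Its expectation is unbounded on $\Pm$, so the model is boundedly complete at every $n$.
\item \textit{Kendall's tau $c\in(-1,1)$}, among all distributions on $\R^2$. The kernel is $u=\operatorname{sign}\{(x_1-x_2)(y_1-y_2)\}$. On $k$ points of an increasing line, $u-c$ has rank at least $k-1$. Bounded completeness fails for every $n\ge2$.
\end{enumerate}
\end{example}

\subsection{Several Constraints}

With several constraints the given kernels need not suffice. If the mean is $c_1$ and the variance is $c_2$, then $x^2-c_1^2-c_2$ is an unbiased estimator of zero of order one. It is not a multiple of $x-c_1$, and the variance kernel needs two observations. In a regular model, finitely many additions of this kind are enough.

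\begin{theorem}
\label{thm:several}
Let $\Pc$ be regular. The ideals $\fp_P$, for regular points $P\in\Pc$, are finite in number, and their intersection is $I(\Pc)$. There are kernels $w_1,\ldots,w_k$, of orders $d_1,\ldots,d_k$, such that for every $n$ a symmetric statistic $g$ is an unbiased estimator of zero for $\Pc$ if and only if
\[
g=\sum_{i:\,d_i\le n}w_i\circ h_i\quad\text{almost surely},
\]
for some kernels $h_i$ of orders $n-d_i$.
\end{theorem}

A regular point can exist only if $\theta_1,\ldots,\theta_m$ are algebraically independent over $\R$. This necessary condition already makes regularity typical.

\begin{theorem}
\label{thm:generic}
Let $\theta_1,\ldots,\theta_m$ be algebraically independent over $\R$. Then the interior of $\theta(\Pm)$ is dense in $\theta(\Pm)$, and there is a closed nowhere dense set $Z\subset\R^m$ such that $\Pc$ is regular for every $c\in\theta(\Pm)\setminus Z$.
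\end{theorem}

Some values of $c$ must be excluded.

\begin{example}
\label{ex:singular}
Let $\theta$ be the variance and $c=0$, so that $\Pc$ consists of the point masses. Although $\theta\notin\B$, the indicator of $\{x_1\ne x_2\}$ is a bounded kernel whose expectation is a non-zero member of $I(\Pc)$. The supplement shows that $I(\Pc)$ is not finitely generated.

For a failure of bounded completeness itself, let $\Pm$ consist of the distributions on $\R$ with finite second moment, and let $\theta(P)=E(X^2-1)_+ +(EX)^2$. Again $\theta\notin\B$. Here $\Pm_0$ consists of the distributions on $[-1,1]$ with mean zero, and $x\,1\{|x|\le1\}$ is a non-trivial bounded unbiased estimator of zero.
\end{example}

\section{Bounded Completeness and the Existence of Tests}
\label{sec:bounded}

The functionals $\theta_1,\ldots,\theta_m$ are \textit{algebraically independent over $\B$} if they satisfy no non-zero polynomial equation with coefficients in $\B$. For functionals of degree one this says that no non-trivial linear combination has a bounded kernel, which is Hoeffding's condition.

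\begin{theorem}
\label{thm:bounded}
Let $\theta_1,\ldots,\theta_m$ be algebraically independent over $\R$. There is a closed nowhere dense set $Z'\subset\R^m$ such that the following hold for every $c\in\theta(\Pm)\setminus Z'$.
\begin{enumerate}
\item[(a)] If the $\theta_j$ are algebraically independent over $\B$, then $\Pc$ is boundedly complete at every $n$.
\item[(b)] Otherwise, $\Pc$ fails to be boundedly complete at every $n\ge s_1s_2\cdots s_m$.
\end{enumerate}
\end{theorem}

The bound in (b) is attained for every choice of degrees.

\begin{example}
\label{ex:chain}
Let $\Pm$ consist of the distributions on $\R$ with all moments finite. Put
\[
t_0=P(X\le0),\qquad t_j=EX^j\ \ (1\le j<m),\qquad t_m=P(X>1).
\]
The construction in Theorem \ref{thm:coordinates} allows these to be taken as coordinates, with only $t_0$ and $t_m$ in $T_B$. Let $\theta_j=t_j-t_{j-1}^{s_j}$ for $j=1,\ldots,m$. The quotient of $\E$ by $\langle\theta-c\rangle$ is a polynomial ring, so this ideal is prime and equals $I(\Pc)$ whenever $\Pc$ is regular. Eliminating $t_1,\ldots,t_{m-1}$ shows that $I(\Pc)\cap\B$ is generated in $\B$ by $t_m-p_c(t_0)$, where $p_c$ has degree $s_1\cdots s_m$. The model is therefore boundedly complete exactly when $n<s_1\cdots s_m$.

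If $m\ge2$ and all $s_j\ge2$, no non-trivial linear combination of the $\theta_j$ lies in $\B$. The direct analogue of (II) is thus false.
\end{example}

Now consider randomized tests of $\Pc$ against $\Pm\setminus\Pc$. A test is \textit{non-trivial} if its power is not constant on $\Pm$, and \textit{similar} if its power is constant on $\Pc$. It is \textit{unbiased} if its power at every alternative is at least its size, and \textit{strictly unbiased} if these inequalities are strict.

\begin{corollary}
\label{cor:tests}
Let $\Pc$ be regular and $0<\alpha<1$. Let $d$ be the least degree of a non-zero member of $I(\Pc)\cap\B$, with $d=\infty$ if there is none.
\begin{enumerate}
\item[(a)] A non-trivial similar test of size $\alpha$ exists if and only if $n\ge d$.
\item[(b)] A non-trivial unbiased test of size $\alpha$ exists if $n\ge2d$, and does not exist if $n<d$.
\item[(c)] Under the assumptions of Theorem \ref{thm:single}, a non-trivial unbiased test of size $\alpha$ exists if and only if $\theta\in\B$ and $n\ge2s$. It can then be chosen strictly unbiased.
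\end{enumerate}
\end{corollary}

Part (c) is the nonparametric counterpart of the multinomial threshold in \cite[Thm 5]{McC}, whose argument applies once Theorem \ref{thm:single} is available. In Example \ref{ex:three}, a value of Kendall's tau has a non-trivial unbiased test exactly when $n\ge4$. A value of the Gini index has no non-trivial similar or unbiased test at any sample size.

\section{The Existence of UMVU Estimators}
\label{sec:umvu}

In a complete model, every symmetric statistic with finite variance is a uniformly minimum variance unbiased (UMVU) estimator of its expectation. Fisher \cite{Fisher} determined which statistics keep this property under linear constraints. Theorem \ref{thm:single} gives an answer for a nonlinear constraint.

\begin{theorem}
\label{thm:umvu}
Under the assumptions of Theorem \ref{thm:single}, suppose that singletons are measurable, $\Pm$ contains all finitely supported distributions, and $u$ has finite variance throughout $\Pm$. Let $n\ge s$. A symmetric statistic $W$ with finite variance on $\Pc$ is UMVU on $\Pc$ if and only if, for every $z\in\X^{n-s}$, the function $x\mapsto W(x,z)$ is constant on $\{x\in\X^s:u(x)\ne c\}$.
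\end{theorem}

\begin{example}
Consider distributions on $\R$ with finite fourth moment and known variance $c>0$. The condition says that $W$ is unchanged when a pair of observations at distance other than $\sqrt{2c}$ is replaced by another such pair. For $n\ge3$ every sample contains such a pair. Successive replacements then turn it into $(w,\ldots,w)$, for any $w$ not at distance $\sqrt{2c}$ from an observation. Hence $W$ is constant. No non-constant functional has a UMVU estimator in this model when $n\ge3$.
\end{example}

\section{Conclusion}

For regular nonlinear constraints, the unbiased estimators of zero are governed by an ideal in finitely many variables, even when the kernels have infinite rank. Bounded completeness is decided by eliminating the variables that have no bounded kernel.

Two questions remain. We have shown that the exceptional set in Theorem \ref{thm:generic} is nowhere dense, but not that it has Lebesgue measure zero. It would also be useful to describe the exceptional models, where Example \ref{ex:singular} shows that no finite generating set can be expected in general.

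\newpage
\appendix
\section*{Supplementary Material: Proofs}

Let $V$ be the linear span of $\Pm$. If $P_1,\ldots,P_n\in\Pm$ have average $\bar P$, then $P_1\times\cdots\times P_n\le n^n\bar P^n$. Every kernel $g$ of order $n$ is therefore integrable under these products, and $\mu\mapsto\int g\,d\mu^n$ is a homogeneous polynomial function on $V$. Let $R_n$ be the space of these functions and $B_n$ the subspace arising from bounded kernels. Then $B=\bigoplus B_n\subseteq R=\bigoplus R_n$ are graded algebras, and $B_1$ contains the total mass $e(\mu)=\mu(\X)$. We use three facts.
\begin{enumerate}
\item[(F1)] A member of $R_n$ that vanishes on $\Pm$ is zero. Indeed, it vanishes at all positive combinations of any finitely many members of $\Pm$, and hence on their span.
\item[(F2)] For $Q\in\Pm$, the directional derivative $\partial_Q$ is a derivation taking $R_n$ into $R_{n-1}$ and $B_n$ into $B_{n-1}$. It replaces $g$ by $n\int g(x,\cdot)\,Q(dx)$, defined as zero where the integral does not converge absolutely. Since $\Pm$ spans $V$, a homogeneous element of positive degree annihilated by every $\partial_Q$ is zero.
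\item[(F3)] Every $f\in\E$ extends uniquely to a polynomial function on $\{\mu\in V:e(\mu)=1\}$, by (F1). If $v_1,\ldots,v_m\in V$ have total mass zero, Taylor's formula and (F2) show that $f(\mu+\lambda v)$ is a polynomial in $\lambda$ whose coefficients, as functions of $\mu$, lie in $\E$.
\end{enumerate}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:dominate}}]
Let $P\in\Pc$ be regular with directions $v$. By the implicit function theorem, the equation
\[
\theta\big((1-\eta)(P+\lambda v)+\eta Q\big)=c
\]
has a small solution $\lambda$ for every small $\eta>0$. Then $P+\lambda v\in\Pm$, and the displayed mixture is the required $P'$. The last assertion follows from $(P')^n\ge\eta^nQ^n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:coordinates}}]
We first isolate the argument of \cite[Thm 2.2]{ESS} in the form needed here.

\smallskip
\noindent\textit{Claim.} Let $C\subseteq R$ be a graded subalgebra closed under every $\partial_Q$. If $x\notin C$ is homogeneous of positive degree and every $\partial_Qx$ lies in $C$, then $x$ satisfies no non-zero polynomial equation over $C$.
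\smallskip

Otherwise, take a homogeneous relation $\sum_{i=0}^ka_ix^i=0$ with $a_i\in C$ and $a_k\ne0$. Choose $k\ge1$ minimal, and then $\deg a_k$ minimal. Applying $\partial_Q$ gives a relation over $C$,
\[
(\partial_Qa_k)x^k+(ka_k\partial_Qx+\partial_Qa_{k-1})x^{k-1}+\cdots=0.
\]
Minimality of $\deg a_k$ forces $\partial_Qa_k=0$ for all $Q$, so we may take $a_k=1$. Minimality of $k$ then forces $\partial_Q(kx+a_{k-1})=0$ for all $Q$. By (F2), $x=-a_{k-1}/k\in C$, which is a contradiction. This proves the claim.

Write $B_+$ and $R_+$ for the parts of positive degree. Choose a set $\{e\}\cup T_B$ of homogeneous elements representing a basis of $B_+/B_+^2$. Choose a set $U$ of homogeneous elements representing a basis of $R_+/(B_++R_+^2)$, and put $T=T_B\cup U$. By induction on degree, $\{e\}\cup T_B$ generates $B$ and $\{e\}\cup T$ generates $R$.

Suppose these generators were algebraically dependent, and take a minimal dependent subset. If it meets $U$, let $x$ be one of its members in $U$ of largest degree $d$. Let $C$ be generated by $B$ and all other members of $U$ of degree at most $d$. This algebra contains $R_j$ for $j<d$, so it is closed under the derivations and contains every $\partial_Qx$. It does not contain $x$, by the choice of $U$. Minimality of the subset provides a non-zero equation for $x$ over $C$, contrary to the claim.

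If the subset does not meet $U$, take $x$ in it of largest degree $d$. Let $C$ be generated by the other members of $\{e\}\cup T_B$ of degree at most $d$. It contains $B_j$ for $j<d$ but not $x$, and the same contradiction results.

Now restrict to $\Pm$, where $e=1$. A relation among the restrictions of $T$ could be homogenized using $e$, and would then hold on $V$ by (F1). So these restrictions are algebraically independent, and $\E=\R[T]$ and $\B=\R[T_B]$. The restrictions of $R_n$ and $B_n$ are exactly the polynomials of weighted degree at most $n$ in $T$ and $T_B$ respectively. This proves the assertions about degrees.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:rank}}]
For a polytope $\sigma$, let $J_\sigma\subset\R[y_1,\ldots,y_k]$ be the ideal of relations among the $f_i$ on $\sigma$. It is prime. By the Jacobian criterion, its dimension is the generic rank of $(f_1,\ldots,f_k)$ on $\sigma$. Choose $\sigma$ maximizing this rank. If $\sigma'\supseteq\sigma$, then $J_{\sigma'}\subseteq J_\sigma$ are primes of the same dimension, so they are equal. Every member of $\Pm$ lies in some such $\sigma'$. Thus the relations in $J_\sigma$ hold on $\Pm$, and $J_\sigma=0$.
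\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:local}}]
(a) Put $y=t(P)$. By the chain rule $F$ has rank $m$ at $y$, so the components of $F-c$ are part of an analytic coordinate system there. The fibre is locally an analytic manifold, and hence $\fq_P$ is prime.

Any $G\in\fq_P$ lies in the ideal generated by $F-c$ in the ring of power series at $y$. The completion of a Noetherian local ring is faithfully flat \cite[Thm 8.14]{Mats}, so $hG\in\langle F-c\rangle$ for a polynomial $h$ with $h(y)\ne0$. This shows that $\fq_P\E\subseteq\fp_P$. Since $h\notin\fq_P$, it also shows that any prime between $\langle F-c\rangle$ and $\fq_P$ contains $G$. Thus $\fq_P$ is minimal.

Conversely, $\fq_P\E$ is prime, because $\E$ is a polynomial ring over $\R[t]$. It contains $\theta-c$, and all of its members vanish at $P$. The definition of $\fp_P$ now gives $\fp_P\subseteq\fq_P\E$.

(b) Let $v$ be directions witnessing the regularity of $P$. By (F3) we may enlarge the finite list $t$, still writing $r$ for its length and $y=t(P)$, so that
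\[
\theta(\mu+\lambda v)=F^*(t(\mu),\lambda),\qquad f(\mu+\lambda v)=G^*(t(\mu),\lambda)
\]
for polynomials $F^*$ and $G^*$. Then $F=F^*(\cdot,0)$, and $f=G(t)$ with $G=G^*(\cdot,0)$.

The matrix $\partial F^*/\partial\lambda$ is non-singular at $(y,0)$. The implicit function theorem gives $\delta>0$, an open ball $N$ about $y$, and an analytic map $\psi:N\to\R^m$ such that $\psi(z)$ is the unique solution of
\[
F^*(z,\lambda)=c,\qquad |\lambda|<\delta.
\]
We can also arrange that $\partial F^*/\partial\lambda$ is non-singular for $z\in N$ and $|\lambda|<\delta$, and that $P+\lambda v\in\Pm$ for $|\lambda|<2\delta$.

By Lemma \ref{lem:rank}, choose a polytope $\sigma\ni P$ on which $t$ has generic rank $r$. For small $\eta\in(0,1/2]$, the polytope $\sigma_\eta=(1-\eta)P+\eta\sigma$ satisfies $t(\sigma_\eta)\subset N$. It has the same affine hull as $\sigma$, so $t(\sigma_\eta)$ has non-empty interior in $\R^r$. For $\mu=(1-\eta)P+\eta Q\in\sigma_\eta$, the measure
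\[
\mu+\psi(t(\mu))v=(1-\eta)\Big(P+\frac{\psi(t(\mu))}{1-\eta}\,v\Big)+\eta Q
\]
belongs to $\Pc$ and is a regular point, with the same directions $v$. Hence $f$ vanishes there.

The analytic function $z\mapsto G^*(z,\psi(z))$ therefore vanishes on $t(\sigma_\eta)$, and so on all of $N$. If $z\in N$ and $F(z)=c$, uniqueness gives $\psi(z)=0$, so $G(z)=0$. Part (a), applied to the enlarged list, yields $f\in\fp_P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:single}}]
Let $p$ be an irreducible factor of $\theta-c$. Choose $P_0,P_1\in\Pm$ with $p(P_0)<0<p(P_1)$, and put $v=P_1-P_0$. By (F3), the substitution $\mu\mapsto\mu+\lambda v$ defines an automorphism of $\E[\lambda]$, whose inverse uses $-v$. Thus
\[
\Theta(\lambda)=\theta(\mu+\lambda v)-c
\]
is squarefree in $\E[\lambda]$. It has positive degree in $\lambda$, because its factor $p(\mu+\lambda v)$ does. By Gauss's lemma it is squarefree over the fraction field of $\E$. Consequently $\langle\Theta,\partial\Theta/\partial\lambda\rangle$ contains a non-zero $D\in\E$.

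Choose $Q\in\Pm$ with $D(Q)\ne0$, and put $\mu_i=(1-\eta)P_i+\eta Q$. For small $\eta>0$ we have $D(\mu_0)\ne0$ and $p(\mu_0)<0<p(\mu_1)$. So $p$ vanishes at a point $P$ of the open segment between $\mu_0$ and $\mu_1$. Since $D(\mu_0)\ne0$, every zero of $\theta-c$ on this line is simple. Thus $P$ is a regular point of $\Pc$, the other factors of $\theta-c$ do not vanish there, and $\fp_P=\langle p\rangle$.

By Lemma \ref{lem:local}(b), a functional vanishing at the regular points of $\Pc$ is divisible by each such $p$, and hence by $\theta-c$. This proves regularity and $I(\Pc)=\langle\theta-c\rangle$.

Degrees add under multiplication by Theorem \ref{thm:coordinates}. Together with Lemma \ref{lem:dominate} and the completeness of $\Pm$, this gives (a) and (b). If $\theta$ involves a coordinate outside $T_B$, so does every non-zero multiple of $\theta-c$. Hence $I(\Pc)\cap\B=0$ if and only if $\theta\notin\B$, which gives (c).
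\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:several}}]
Fix $t$ as in \eqref{eqn:F}. The ideal $\langle F-c\rangle\subset\R[t]$ has finitely many minimal primes, so there are finitely many $\fp_P$. Lemma \ref{lem:local}(b) gives $I(\Pc)\subseteq\bigcap_P\fp_P$. Members of $\fp_P$ vanish at $P$, so regularity gives the reverse inclusion.

Put $J=\bigcap_P\fq_P$. Expand a functional $f$ in the coordinates outside $t$. By Lemma \ref{lem:local}(a), $f\in I(\Pc)$ exactly when all of its coefficients lie in $J$. Take a Gr\"obner basis $f_1,\ldots,f_k$ of $J$ for a monomial order refining the weighted degree, and put $d_i=\deg f_i$. Dividing each coefficient by this basis \cite[Ch.~2]{CLO} writes any $f\in I(\Pc)$ of degree at most $n$ as
\[
f=\sum_{i:\,d_i\le n}f_if_i',\qquad \deg f_i'\le n-d_i.
\]
Choose kernels $w_i$ of order $d_i$ for $f_i$ and $h_i$ of order $n-d_i$ for $f_i'$. Lemma \ref{lem:dominate} and the completeness of $\Pm$ give the stated representation. The converse holds because each $\hat w_i$ vanishes on $\Pc$.
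\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:generic}}]
By Lemma \ref{lem:rank}, each $P\in\Pm$ lies in a polytope on which $\theta$ has generic rank $m$. Relative interior points of rank $m$ are regular, so $P$ is a limit of regular points within this polytope. The values of $\theta$ at regular points are interior to $\theta(\Pm)$. This proves the first assertion.

We use two results on semialgebraic maps. Hardt's theorem partitions the target of a continuous semialgebraic map into finitely many semialgebraic sets, over each of which the map is a trivial fibration. Sard's theorem says that the critical values of $F$ form a semialgebraic set of dimension less than $m$ \cite[Thms 9.3.2 and 9.6.2]{BCR}.

These results give finitely many disjoint connected open sets $\Omega_i\subseteq\R^m$, with dense union, that contain no critical value of $F$ and over which $F$ is trivial. The sets $F^{-1}(\Omega_i)$ have finitely many connected components $N$. Each $N$ is open, and for $c\in\Omega_i$ the set $N\cap F^{-1}(c)$ is a connected analytic manifold. The set
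\[
O_N=\{\theta(P):P\text{ is regular and }t(P)\in N\}
\]
is open, by the definition of a regular point. Let $Z$ be the union of $\R^m\setminus\bigcup_i\Omega_i$ and the boundaries of the $O_N$. It is closed and nowhere dense.

Let $c\notin Z$ and $P\in\Pc$. Then $t(P)$ lies in some $N$. The first paragraph shows that $c\in\overline{O_N}$, so $c\in O_N$. Hence there is a regular $P'\in\Pc$ with $t(P')\in N$. If $f$ vanishes at the regular points of $\Pc$, then $f\in\fq_{P'}\E$ by Lemma \ref{lem:local}. Every member of $\fq_{P'}$ vanishes on an open part of the connected analytic manifold $N\cap F^{-1}(c)$, and therefore at $t(P)$. Thus $f(P)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bounded}}]
We take $Z'$ to contain $Z$, so that $\Pc$ is regular. Bounded completeness at $n$ then means that $I(\Pc)\cap\B$ has no non-zero member of degree at most $n$. Write $t=(b,q)$, where $b=(b_1,\ldots,b_p)$ lists the coordinates of $t$ that lie in $T_B$.

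(a) The polynomials $b_1,\ldots,b_p,F_1,\ldots,F_m$ are algebraically independent. By the Jacobian criterion, some $m\times m$ minor $D$ of $\partial F/\partial q$ is a non-zero polynomial. Its zero set has dimension at most $r-1$. By Hardt's theorem, the values $c$ for which
\[
\dim\big(\{D=0\}\cap F^{-1}(c)\big)\ge r-m
\]
lie in a semialgebraic set of dimension less than $m$. Add its closure to $Z'$.

Let $f\in I(\Pc)\cap\B$, and let $P\in\Pc$ be regular. Expand $f$ in the coordinates outside $t$. Each coefficient is a polynomial in $b$ alone and belongs to $\fq_P$. It therefore vanishes on a piece of $F^{-1}(c)$ of dimension $r-m$, which contains a point where $D\ne0$. At that point the projection of the fibre to the $b$ coordinates is a submersion. So the coefficient vanishes on an open set and is zero. Thus $f=0$.

(b) Relabel so that $\theta_1,\ldots,\theta_l$ is a minimal subfamily that is dependent over $\B$, or equivalently over $\R[b]$. Substitute $b_i=\xi_i^{\deg b_i}$ and $q_k=\omega_k^{\deg q_k}$. This turns $F_j$ into a polynomial $\tilde F_j(\xi,\omega)$ of ordinary degree $s_j$. The list $\xi,\tilde F_1,\ldots,\tilde F_{l-1}$ is algebraically independent, and becomes dependent when $\tilde F_l$ is added. The relations among all $p+l$ polynomials therefore form a prime ideal of height one, $\langle H\rangle\subset\mathbb C[\xi,Y_1,\ldots,Y_l]$.

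By the Jacobian criterion, we can fix all but $l-1$ of the $\omega_k$ at constants while keeping $\xi,\tilde F_1,\ldots,\tilde F_{l-1}$ independent. The relations among the specialized polynomials form a prime of height one containing $H$, which must again be $\langle H\rangle$. In particular $\tilde F_l$ remains non-constant, since otherwise $H$ would force $\theta_l$ to be constant.

Perron's theorem \cite{Ploski} states that $k+1$ non-constant polynomials in $k$ variables satisfy a non-zero relation whose weighted degree is at most the product of their degrees, each argument being weighted by the degree of its polynomial. For our specialized polynomials, $H$ divides this relation. Hence $\deg_\xi H\le s_1\cdots s_l$.

Let $\zeta^{\deg b_i}=1$. Replacing $\xi_i$ by $\zeta\xi_i$ fixes every $\tilde F_j$, so it preserves $\langle H\rangle$ and multiplies $H$ by a scalar. As $H$ is irreducible and $\xi_i$ is not a relation, $H$ has a monomial free of $\xi_i$. The scalar is therefore one. It follows that $H$ is a polynomial in the $b_i=\xi_i^{\deg b_i}$ and the $Y_j$.

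Taking its real or imaginary part gives a non-zero real polynomial $H_0(b,Y)$ with $H_0(b,\theta_1,\ldots,\theta_l)=0$, whose weighted degree in $b$ is at most $s_1\cdots s_m$. Add to $Z'$ the proper algebraic set of values $c$ for which $H_0(\cdot,c_1,\ldots,c_l)$ is identically zero. For every remaining $c$, the functional $H_0(b,c_1,\ldots,c_l)$ is a non-zero member of $I(\Pc)\cap\B$ of the required degree.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:tests}}]
Symmetrizing a test shows that its power function $\beta$ is a member of $\B$ of degree at most $n$. Conversely, if $f\in\B$ has degree at most $n$, then $\alpha+\epsilon f$ is a power function for small $\epsilon>0$, by Theorem \ref{thm:coordinates}. This proves (a). If $0\ne f\in I(\Pc)\cap\B$ has degree $d$, then $\alpha+\epsilon f^2$ gives a non-trivial unbiased test for $n\ge2d$. For $m=1$ and $f=\theta-c$ it is strictly unbiased.

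Suppose $\beta$ is unbiased of size $\alpha$, and $P\in\Pc$ is regular. For small $\lambda\ne0$, the distribution $P+\lambda v$ is an alternative. By continuity $\beta(P)=\alpha$, and $\lambda\mapsto\beta(P+\lambda v)$ has a local minimum at zero. Regularity gives $\beta-\alpha\in I(\Pc)$, which completes (b).

In the setting of (c) we have $\beta-\alpha=(\theta-c)h$. As in \cite[Thm 5]{McC}, differentiating at the local minimum gives $h(P)=0$ at every regular point of $\Pc$. Hence $(\theta-c)^2$ divides $\beta-\alpha$. If the test is non-trivial, this forces $\theta\in\B$ and $n\ge2s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:umvu}}]
By the covariance criterion \cite{LS}, $W$ is UMVU if and only if $Wg$ is an unbiased estimator of zero whenever $g$ is one with finite variance. Since $W$ is symmetric, it suffices to consider symmetric $g$. Almost sure identities hold everywhere, as $\Pm$ contains all finitely supported distributions.

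Suppose that $W(x,z)=\tau(z)$ whenever $u(x)\ne c$. Then $\tau$ is measurable and symmetric, being a section of $W$. Let $W_K$ and $\tau_K$ be the truncations at $\pm K$. For $g=(u-c)\circ h$ we have
\[
W_Kg=(u-c)\circ(\tau_Kh),
\]
which has expectation zero on $\Pc$. If $g$ has finite variance, dominated convergence gives the same for $Wg$. By Theorem \ref{thm:single}, $W$ is UMVU.

Conversely, let $W$ be UMVU and fix $z\in\X^{n-s}$. Let $h$ be the indicator of the permutations of $z$, and put $g=(u-c)\circ h$. Theorem \ref{thm:single} gives $Wg=(u-c)\circ h'$ for some kernel $h'$.

Take a finite set $\X_0$ containing the entries of $z$ and those of some $x$ with $u(x)\ne c$. Integrate the last identity against the $n$th power of a measure with variable masses $\pi_i$ on $\X_0$. The result is an identity of forms
\[
\pi^z\,p_W(\pi)=p(\pi)\,\rho(\pi).
\]
Here $\pi^z$ is the monomial corresponding to $z$, and $p\ne0$ is the integral of $u-c$. The form $p_W$ is the integral of $W(\cdot,z)(u-c)$, and $\rho$ has degree $n-s$.

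Every monomial of $p_W$ occurs in $p$. If $p_W\ne0$, comparing the largest power of each $\pi_i$ that divides the two sides shows that $\pi^z$ divides $\rho$. These forms have the same degree, so $p_W$ is a scalar multiple of $p$. This conclusion also holds if $p_W=0$. Comparing coefficients shows that $W(\cdot,z)$ is constant on $\{u\ne c\}\cap\X_0^s$. The set $\X_0$ can be enlarged to include any two tuples, which finishes the proof.
\end{proof}

\subsection*{Derivation for Example \ref{ex:singular}}

Let $\Pc$ be the family of point masses on $\R$, and suppose that $I(\Pc)$ is generated by polynomials in a finite list of coordinates $t$. The functionals $f_S(P)=P(S)$ span an infinite-dimensional space, so some $f_S$ involves a degree-one coordinate $t'$ outside $t$, with coefficient $\gamma\ne0$. We have $f_S^2-f_S\in I(\Pc)$. When this functional is expanded in the coordinates outside $t$, every coefficient must lie in $I(\Pc)$. The coefficient of $(t')^2$ is the non-zero constant $\gamma^2$, a contradiction.

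\end{document}
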